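# A short proof of the gcd bounds for plane Jacobian counterexamples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $d$ be the greatest common divisor of the degrees of a counterexample to the two-dimensional Jacobian conjecture. We give a short, self-contained proof that $d\ge16$, that $d$ is neither a prime nor twice a prime, and that the least possible $d$ is $16$ or exceeds $20$. A descent on Jacobian pairs of Laurent polynomials replaces the classification of corners and the tables of cases used by Guccione, Guccione and Valqui.

## 1. Introduction

Let $K$ be a field of characteristic zero, and write $[S,T]=\partial_xS\,\partial_yT-\partial_yS\,\partial_xT$. A *counterexample* is a pair $P,Q\in K[x,y]$ with $[P,Q]\in K^\times$ and $K[P,Q]\ne K[x,y]$. The plane Jacobian conjecture says that there is none. The recent counterexamples in higher dimensions leave it open [G]. Let $B$ be the least value of $\gcd(\deg P,\deg Q)$ over all counterexamples, with $B=\infty$ if there are none.

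**Theorem.** *Let $(P,Q)$ be any counterexample and let $d=\gcd(\deg P,\deg Q)$.*

*(a) $d\ge16$.*

*(b) $d$ is a product of two integers, each at least $3$. In particular, $d$ is neither a prime nor twice a prime.*

*(c) If $d\le20$, then after an automorphism of $K[x,y]$ the highest homogeneous components of $P$ and $Q$ are scalar multiples of $(x^4y^{12})^m$ and $(x^4y^{12})^n$, with $m,n$ coprime. In particular, $B=16$ or $B>20$.*

**Previous results.** Magnus [M] excluded $d=1$. Appelgate–Onishi [AO] and Nagata [N] excluded primes and $d\le8$. Part (a) is due to Heitmann [H], whose computer-assisted list of corners also yields (c). Żołądek [Z] stated that $d$ is not twice a prime, but a gap in his argument is pointed out in [GGV].

Guccione, Guccione and Valqui [GGV] gave elementary proofs of (a), of the fact that $B$ is not twice a prime, and of the alternative $B=16$ or $B>20$. These are the simplest proofs I know. The later papers [GGV2, GGHV1, GGHV2] build on [GGV] to obtain further restrictions.

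**What is new.** The contribution is the proof. We attach a lattice point, called a corner, to suitable Jacobian pairs in $\bar K[x^{\pm1},y]$. We then normalise the Newton–Puiseux substitution so that it maps this ring to itself and has constant Jacobian. It either produces a smaller corner, or else a single integer identity, equation (7), forces the corner to be at least $(4,12)$. Part (a) follows by induction.

This removes the need for minimal pairs, the five types of regular corners, the analysis of the last step of the Puiseux process, and all three tables of [GGV]. No result on Jacobian pairs or plane automorphisms is quoted. Part (b) is proved directly for every counterexample. The further normal form for a hypothetical pair with $B=16$, in §8 of the arXiv version of [GGV], is not needed and is not treated here.

**Borrowed ideas.** Lemma 2 goes back to Joseph [J]; compare [GGV, 2.6, 2.11, 5.16]. The rectangular shape in Lemma 7 is classical [E, 10.2.21]. Lemma 8, which is needed only for (b) and (c), is a version of [GGV, 7.1, 7.2] with a shorter proof. For one particular slope, a passage to a smaller corner by a different substitution appears at the end of [GGV, §6].

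## 2. Leading forms

Let $\bar K$ be an algebraic closure of $K$ and put $A=\bar K[x^{\pm1},y]$. Throughout, $P,Q\in A$ satisfy $[P,Q]\in\bar K^\times$, and $D$ is the derivation $[P,\cdot\,]$.

We write $U\doteq V$ for equality up to a nonzero constant factor. For rational $\nu$, the notation $U\doteq V^\nu$ means that $U^L\doteq V^{L\nu}$ for some positive integer $L$ with $L\nu\in\mathbb Z$.

For $t\in\mathbb R$, give $x^iy^j$ the weight $i+tj$. For $0\ne T\in A$, let $v_t(T)$ be the largest weight occurring in $T$, and let $\ell_t(T)$ be the sum of the terms of that weight. Put $v_t(0)=-\infty$. For $T\neq0$, the function $t\mapsto v_t(T)$ is continuous.

The *top* and *bottom* exponents of $\ell_t(T)$ are its exponents $(i,j)$ with the largest and the smallest $j$. They add under multiplication, so they are also defined for quotients of such forms. For $t'$ slightly greater than $t$, the form $\ell_{t'}(T)$ is the top term of $\ell_t(T)$. For $t'$ slightly smaller, it is the bottom term.

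Call $t$ an *edge* if $\ell_t(P)$ is not a monomial. There are finitely many edges, all rational, and:

> $(*)$ As $t$ increases, the exponent $(i,j)$ of $\ell_t(P)$ changes only at edges. At an edge $t$ it jumps from the bottom to the top, by a positive multiple of $(-t,1)$. In particular $j$ increases, and so does $j-i$ if $t>-1$.

Since $[x^iy^j,x^ky^l]=(il-jk)x^{i+k-1}y^{j+l-1}$, we have
$$v_t(DT)\le v_t(P)+v_t(T)-(1+t).\tag{1}$$
Say that $T\ne0$ is *aligned at $t$* if $[\ell_t(P),\ell_t(T)]=0$. This happens exactly when (1) is strict. Otherwise $\ell_t(DT)=[\ell_t(P),\ell_t(T)]$.

For rational $t$, put $z=x^{-t}y$. A form of weight $\delta$ can be written as $x^\delta p(z)$ with $p$ a polynomial. The $y$-exponents of its top and bottom terms are $\deg p$ and $\operatorname{ord}_0p$. For rational functions $p,q$, the chain rule gives
$$[x^\delta p(z),x^\varepsilon q(z)]=x^{\delta+\varepsilon-1-t}\,(\delta pq'-\varepsilon p'q).\tag{2}$$

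Whenever $v_t(P)>0$, define
$$\nu_T(t)=\frac{v_t(T)}{v_t(P)},\qquad \kappa(t)=\frac{1+t}{v_t(P)}.$$
Every exponent $(i,j)$ of $\ell_t(P)$ then satisfies
$$\kappa(t)\,j-1=\frac{j-i}{v_t(P)}.\tag{3}$$

**Lemma 1.** *Suppose that $v_t(P)>0$ and that $T$ is aligned at $t$. Then $\nu=\nu_T(t)$ is rational and $\ell_t(T)\doteq\ell_t(P)^\nu$. On a neighbourhood of $t$, the element $T$ is aligned and $\nu_T$ is constant.*

*Proof.* For rational $t$, formula (2) gives $q'/q=\nu p'/p$, which proves the first assertion. For irrational $t$, both forms are monomials with proportional exponents, so it holds as well. Hence the top and bottom exponents of $\ell_t(T)$ are $\nu$ times those of $\ell_t(P)$. This gives the second assertion. ∎

**Lemma 2.** *Let $t>-1$ be rational with denominator $\rho$, and suppose that $\delta=v_t(P)>0$. Write $\ell_t(P)=x^\delta p(z)$ and $\kappa=\kappa(t)$.*

*(a) There is a nonzero $T\in\bar K[P,Q]$, not aligned at $t$, such that every nonzero $D^jT$ with $j\ge1$ is aligned at $t$.*

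*(b) The bottom exponent $(i,j)$ of $\ell_t(P)$ has $i\ne j$.*

*Suppose moreover that $p$ has at least two distinct roots. Let $(\alpha,\beta)$ be the top exponent of $\ell_t(P)$, and put $F=\ell_t(P)\ell_t(T)/\ell_t(DT)$.*

*(c) For some integer $k\ge1$, the top exponent of $F$ is*
$$\kappa\cdot(\alpha,\beta)=(1-k\rho t,\ 1+k\rho).\tag{4}$$
*The polynomial $p$ has at most $1+k\rho$ distinct roots, and one of them has multiplicity greater than $1/\kappa$.*

*(d) Some root of $p$ has a multiplicity $\mu$ with $\kappa\mu\notin\mathbb Z$.*

*Proof.* (a) Let $\partial=[\ell_t(P),\cdot\,]$. Suppose that every nonzero element of $\bar K[P,Q]$ is aligned at $t$. Since $P$ and $Q$ are algebraically independent, there is a nontrivial relation $\sum S_ix^i=0$ with $S_i\in\bar K[P,Q]$. Its terms of highest weight show that $x$ is algebraic over the kernel of $\partial$ in $\bar K(x,y)$. In characteristic zero this forces $\partial x=0$. Likewise $\partial y=0$. So $\ell_t(P)$ is constant, contrary to $\delta>0$.

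Thus some nonzero $S\in\bar K[P,Q]$ is not aligned. On $\bar K[P,Q]$ the derivation $D$ is a constant multiple of $\partial/\partial Q$, so the sequence $S,DS,D^2S,\dots$ ends in zeros. Let $T$ be its last nonzero member that is not aligned.

(b) Define $F$ as in the statement, without yet assuming anything about the roots of $p$. We have $\partial\ell_t(T)=\ell_t(DT)$ and $\partial\ell_t(DT)=0$. So $F$ has weight $1+t$ and $\partial F=\ell_t(P)$. Write $F=x^{1+t}f(z)/\delta$ with $f\in\bar K(z)$. By (2),
$$pf'-\kappa p'f=p,\qquad\text{that is,}\qquad \frac{f'}f-\kappa\frac{p'}p=\frac1f.\tag{5}$$

Let $\eta$ and $\mu\ge0$ be the orders of $f$ and $p$ at a point of $\bar K$. By (5), $1/f$ has at most a simple pole there, with residue $\eta-\kappa\mu$. Hence $\eta\le1$. If $\eta\le0$, the residue vanishes, which forces $\eta=\mu=0$. If $\eta=1$, the residue $1-\kappa\mu$ is nonzero.

So $f$ is a polynomial with simple roots, every root of $p$ is a root of $f$, and no root of $p$ has multiplicity $1/\kappa$. In particular $\kappa\operatorname{ord}_0p\neq1$, and (3) gives (b).

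(c) Now $\deg f\ge2$, so the residues of $1/f$ sum to zero. This says that $\deg f=\kappa\beta$. The residues $1-\kappa\mu$ are nonzero, so one of them is negative, and it belongs to a root with $\mu>1/\kappa$.

The top exponent of $F$ is $(1+t-t\deg f,\ \deg f)=\kappa\cdot(\alpha,\beta)$. It is integral because $F$ is a quotient of forms in $A$. Hence $\rho$ divides $\deg f-1$, and we write $\deg f=1+k\rho$.

(d) Otherwise there is a polynomial $H\doteq p^\kappa$, of degree $\kappa\beta$, with $pH'-\kappa p'H=0$. Subtracting a multiple of $H$ from $f$ gives a solution of (5) of degree less than $\kappa\beta$. But the argument above shows that every rational solution of (5) is a polynomial of degree $\kappa\beta$. ∎

## 3. Corners

**Definition.** A pair of integers $(a,b)$ with $0<a<b$ is a *corner* if there are $P,Q\in A$ with $[P,Q]\in\bar K^\times$, coprime integers $m,n\ge1$, and $\tau\in\mathbb R$ such that
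$$a+\tau b>0,\qquad \ell_\tau(P)\doteq(x^ay^b)^m,\qquad \ell_\tau(Q)\doteq(x^ay^b)^n.$$
We say that $(P,Q,\tau)$ *realises* the corner. Note that $\tau>-1$.

Fix such a realisation.

**Lemma 3.** *For $-1<t\le\tau$ we have $v_t(P)>0$, and there is a $t$-homogeneous $R\in A$ with $\ell_t(P)\doteq R^m$ and $\ell_t(Q)\doteq R^n$.*

*Proof.* Call $t$ *good* if $v_t(P)>0$, $Q$ is aligned at $t$, and $\nu_Q(t)=n/m$. At a good $t$ we have $\ell_t(Q)^m\doteq\ell_t(P)^n$, and unique factorisation gives $R$. The value $\tau$ is good, and the good values form an open set by Lemma 1.

Suppose that some $t\in(-1,\tau]$ is not good, and take the largest one. By continuity, $mv_t(Q)=nv_t(P)$. By (1), $v_t(P)+v_t(Q)\ge1+t>0$. So both weights are positive, and since $t$ is not good, $Q$ is not aligned at $t$. Therefore
$$v_t(P)+v_t(Q)=1+t,\qquad[\ell_t(P),\ell_t(Q)]\in\bar K^\times.$$

If $t\ge0$, this contradicts $v_t(P)\ge a+tb\ge1+t$. If $t<0$, both weights lie in $(0,1)$, so neither leading form contains a term $x^i$. Then $y$ divides both forms, and hence divides their bracket. This is again a contradiction. ∎

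By Lemma 3 and continuity, $v_{-1}(P)\ge0$. So the exponent $(i,j)$ of $\ell_t(P)$ has $i\ge j$ for $t$ slightly greater than $-1$, while $i<j$ for $t=\tau$. By $(*)$ and Lemma 2(b), there is a unique edge $t_0\in(-1,\tau)$ whose bottom exponent has $i>j$ and whose top exponent has $i<j$. We call it the *crossing edge*.

**Lemma 4.** *Every corner has a realisation with $t_0<0$ and with no edge $t$ satisfying $0<t<\tau$.*

*Proof.* Let $t$ be the largest edge below $\tau$. Its top exponent is $m(a,b)$. If $t<0$ there is nothing to do, so suppose that $t\ge0$. We use the notation of Lemma 2.

If $p$ has only one distinct root, that root is nonzero. Then all of $1,z,\dots,z^{mb}$ occur in $p$, so $t\in\mathbb Z$. The multiplicity $mb$ of the root exceeds $1/\kappa$ by (3).

If $p$ has several roots, (4) gives $1-k\rho t>0$. As $\rho t$ is a nonnegative integer, $t=0$. Again some root has multiplicity greater than $1/\kappa$.

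In either case let $\lambda$ be that root, and substitute $y\mapsto y+\lambda x^t$ in $P$ and $Q$. This preserves the bracket and all the forms $\ell_{t'}$ with $t'>t$, and it replaces $p(z)$ by $p(z+\lambda)$.

If $t=0$, the new bottom exponent has $i<j$ by (3), so $t_0<0$ and we are done. If $t>0$, the form $\ell_t(P)$ has become a monomial, and we repeat the argument. The process ends because the integer $t$ decreases each time. ∎

## 4. The descent

Take a realisation of a corner $(a,b)$ as in Lemma 4. Write $t_0=-s/\rho$ with $0<s<\rho$ coprime. At $t_0$, the form $R$ of Lemma 3 is
$$R=x^{e+c}y^e\,g(x^sy^\rho),\qquad e\ge0,\quad c\ge1,\quad g(0)\ne0,\quad r:=\deg g\ge1.$$
Its top exponent is
$$(a_0,b_0)=(e+c+rs,\ e+r\rho).\tag{6}$$
All edges between $t_0$ and $\tau$ are at most $0$, so $(*)$ gives $a\ge a_0$ and $b\ge b_0$.

Put
$$u=\rho-s,\qquad w=\rho c+ue,\qquad G(z)=z^eg(z^\rho).$$
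Then $1\le u<\rho\le w$, $R=x^{w/\rho}G(z)$ and $\kappa(t_0)=u/(mw)$.

Each root of $g$ gives $\rho\ge2$ distinct nonzero roots of $G$, of the same multiplicity. So Lemma 2(c) applies to $p\doteq G^m$, and (4) reads
$$\frac uw\,(a_0,b_0)=(1+ks,\ 1+k\rho).$$
Subtracting the coordinates gives $b_0-a_0=kw$. By (6), this is the identity
$$ru=kw+c.\tag{7}$$

Lemma 2(c) also gives a root $\lambda$ of $G$ of multiplicity $\gamma>w/u$. Since $e<w/u$, we have $\lambda\ne0$, and so $\gamma\le r$. Finally, $G$ has at most $1+k\rho$ distinct roots, so $g$ has at most $k$. In particular, $\gamma=r$ if $k=1$.

**Lemma 5 (descent).** *If $u=1$ or $k=1$, then $(w-(u-1)\gamma,\ \gamma)$ is a corner.*

*Proof.* Put $a_1=w-(u-1)\gamma$. Then $a_1<\gamma$, because $w<u\gamma$. If $u=1$, then $a_1=w>0$. If $k=1$, then (7) gives $a_1=r-c$, which is positive because $ru>w\ge\rho c>uc$.

Define an injective endomorphism $\varphi$ of $A$ by
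$$\varphi(x)=x^\rho,\qquad\varphi(y)=\lambda x^{-s}+x^{1-\rho}y.$$
Since $[\varphi(x),\varphi(y)]=\rho$, the chain rule gives $[\varphi(P),\varphi(Q)]\in\bar K^\times$. The element
$$\varphi(x^iy^j)=x^{\rho i-sj}(\lambda+x^{1-u}y)^j$$
is $(u-1)$-homogeneous of weight $\rho(i+t_0j)$. Hence
$$\ell_{u-1}(\varphi(P))\doteq\varphi(R)^m,\qquad\ell_{u-1}(\varphi(Q))\doteq\varphi(R)^n.$$

The form $\varphi(R)=x^wG(\lambda+x^{1-u}y)$ has weight $w>0$ and bottom exponent $(a_1,\gamma)$. So $(\varphi(P),\varphi(Q),\tau')$ realises $(a_1,\gamma)$ for $\tau'$ slightly smaller than $u-1$. ∎

**Proposition 6.** *Every corner $(a,b)$ has $a\ge4$ and $b\ge12$.*

*Proof.* We use induction on $b$. By (6), $a\ge1+r$ and $b\ge r\rho$.

If $u=1$ or $k=1$, Lemma 5 gives a corner with second coordinate $\gamma\le r<b$. By induction $r\ge12$, which suffices.

Otherwise $u\ge2$ and $k\ge2$. Then $\rho\ge3$, and (7) gives $r(\rho-1)\ge ru\ge2\rho+1$. So $r\ge3$, and $r\ge4$ if $\rho=3$. Hence $a\ge4$ and $b\ge12$. ∎

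## 5. Proof of part (a)

**Lemma 7.** *Let $(P,Q)$ be a counterexample. There is an automorphism $\sigma$ of $K[x,y]$ such that $(\sigma P,\sigma Q,1)$ realises a corner $(a,b)$. Moreover $d=aM+bN$ for some integers $M,N\ge1$.*

*Proof.* Choose $\sigma$ to minimise $\deg_x\sigma P+\deg_y\sigma P$, and write $P,Q$ for $\sigma P,\sigma Q$.

We claim that $P$ has no positive edge. Suppose that $t>0$ is one. Exchanging $x$ and $y$ if necessary, assume that $t\ge1$. We use the notation of Lemma 2.

- If $p$ has only one distinct root, that root lies in $K^\times$. As in Lemma 4, $t$ is an integer and $x^\delta$ occurs in $P$.
- If $p$ has several roots, (4) and $\alpha\ge0$ force $t=k=1$ and $\alpha=0$. By Lemma 2(c), $p$ has exactly two roots, one of multiplicity greater than $1/\kappa=\beta/2$. Their multiplicities differ, so both lie in $K$. Thus $\ell_1(P)$ is a product of linear forms over $K$ and contains $y^\delta$. In this case we exchange $x$ and $y$.

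In both cases $t$ is now a positive integer, $x^\delta$ occurs in $P$, and $p$ has a root $\lambda\in K$. In particular $\deg_xP=\delta$. The substitution $y\mapsto y+\lambda x^t$ preserves $\deg_yP$ and $v_t(P)$, and it removes the term $x^\delta$. So it lowers $\deg_xP$, contrary to minimality. This proves the claim.

Thus $\ell_t(P)\doteq x^\alpha y^\beta$ for all $t>0$, with $(\alpha,\beta)$ independent of $t$. Letting $t\to0$ and $t\to\infty$ shows that all exponents of $P$ lie in $[0,\alpha]\times[0,\beta]$.

If $\alpha=0$, then $P\in K[y]$ and $\partial_yP\,\partial_xQ\in K^\times$. Both factors are then constant, which gives $K[P,Q]=K[x,y]$. So $\alpha\ge1$, and likewise $\beta\ge1$. By Lemma 2(b), $\alpha\ne\beta$. Exchanging the variables if necessary, we have $\alpha<\beta$.

For $t>0$ we have $v_t(P)\ge1+t$ and $v_t(Q)>0$, so (1) is strict for $T=Q$. By Lemma 1, $\nu_Q$ is a positive rational constant on $(0,\infty)$, say $n/m$ in lowest terms. Moreover $\ell_t(Q)$ is a monomial with exponent $\frac nm(\alpha,\beta)$. Hence $(\alpha,\beta)=m(a,b)$ with $a,b$ integers, and $(P,Q,1)$ realises $(a,b)$. As for $P$, all exponents of $Q$ lie in $[0,na]\times[0,nb]$.

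The original polynomials are $P(X,Y)$ and $Q(X,Y)$, where $X=\sigma^{-1}x$ and $Y=\sigma^{-1}y$. Put $M=\deg X$ and $N=\deg Y$. In $P(X,Y)$, the term $X^{ma}Y^{mb}$ has strictly larger degree than every other term $X^iY^j$, and similarly for $Q$. So the original degrees are $m(aM+bN)$ and $n(aM+bN)$. ∎

Lemma 7 and Proposition 6 give $d\ge a+b\ge16$. **This proves (a).**

## 6. Proof of parts (b) and (c)

We return to the setting of Section 4 and put $\kappa_0=\kappa(t_0)=u/(mw)$.

**Lemma 8.** *For every $t>t_0$ there is a quotient $U$ of $t$-homogeneous elements of $A$ with $U\doteq\ell_t(P)^{\kappa_0}$. In particular, $\frac uw(a,b)\in\mathbb Z^2$.*

*Proof.* If $t>t_0$ is not an edge, then by $(*)$ the exponent $(i,j)$ of $\ell_t(P)$ has $j>0$ and $j>i$. So $v_t(P)$ is increasing and positive on $[t_0,\infty)$. Also $\kappa$ is strictly decreasing there, since its derivative between edges is $(i-j)/v_t(P)^2$.

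Take $T$ and $F$ from Lemma 2 at $t_0$. Let $S$ be one of the finitely many nonzero elements $T,DT,D^2T,\dots$. The top exponent of $\ell_{t_0}(S)$ is proportional to that of $\ell_{t_0}(P)$. For $S\ne T$ this follows from Lemma 1. For $S=T$ it then follows from Lemma 2(c), since $\ell_{t_0}(T)=F\,\ell_{t_0}(DT)/\ell_{t_0}(P)$. So $\nu_S$ is constant on $[t_0,t_1]$ for some $t_1>t_0$.

We claim that $\nu_S$ is constant on $[t_0,\infty)$ and that $S$ is aligned on $(t_0,\infty)$. If $DS=0$, then (1) is always strict, and the claim follows from Lemma 1. Otherwise we may assume the claim for $DS$, by descending induction. Whenever $\nu_S$ is constant on $[t_0,t_1]$ with $t_1>t_0$, inequality (1) at $t_0$ gives
$$1+\nu_S(t_1)-\nu_{DS}(t_1)=1+\nu_S(t_0)-\nu_{DS}(t_0)\ge\kappa(t_0)>\kappa(t_1).$$
So (1) is strict at $t_1$, and $S$ is aligned there. By Lemma 1, $\nu_S$ remains constant a little beyond $t_1$. Since $\nu_S$ is continuous, the claim follows.

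As $T$ is not aligned at $t_0$, the constant $1+\nu_T-\nu_{DT}$ equals $\kappa_0$. By Lemma 1, $U=\ell_t(P)\ell_t(T)/\ell_t(DT)$ has the required property. For the last assertion, take top exponents at $t=\tau$. ∎

**Proposition 9.** *Every corner $(a,b)$ has $\gcd(a,b)\ge3$. If $a+b\le20$, then $(a,b)=(4,12)$.*

*Proof.* By Lemma 8, the denominator of $u/w$ in lowest terms divides $a$ and $b$. Since $0<u/w<1$, the first assertion follows once we exclude $w=2u$. The equation $\rho c+ue=2u$ with $\rho>u$ forces $c=1$, $e=0$ and $\rho=2u$. As $\gcd(\rho,u)=1$, we get $u=1$ and $w=2$. Lemma 5 then gives a corner $(2,\gamma)$, contrary to Proposition 6.

Now suppose that $a+b\le20$. By (6), $r(\rho+s)\le19$. The proof of Proposition 6 therefore shows that $u,k\ge2$, that $r\ge3$, and that $r\ge4$ if $\rho=3$. Hence
$$(\rho,s,r)=(3,1,4),\quad(4,1,3)\quad\text{or}\quad(5,1,3).$$

If $c\ge2$, then (7) gives $ru>4\rho$, so $r\ge5$. Thus $c=1$, and $kw=ru-1$ equals $7$, $8$ or $11$ respectively. Only $8$ is composite. So $\rho=4$, $w=4$ and $e=0$, that is,
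$$(a_0,b_0)=(4,12),\qquad u/w=3/4.$$

By Lemma 8, $4$ divides $a$ and $b$. Suppose that $(a,b)\ne(4,12)$. Then $b>12$ by $(*)$, so $(a,b)=(4,16)$. By $(*)$ and Lemma 4, the exponent passes from $m(4,12)$ to $m(4,16)$ in a single jump, at the edge $t=0$.

Thus $\ell_0(P)=x^{4m}p(y)$, where $p$ has the root $0$ and also a nonzero root. Let $\mu$ be the multiplicity of any root of $p$. Lemma 3 gives $\mu/m\in\mathbb Z$, and Lemma 8 gives $3\mu/(4m)\in\mathbb Z$. Their difference $\mu/(4m)=\kappa(0)\mu$ is therefore an integer. This contradicts Lemma 2(d). ∎

Finally, let $(a,b)$ be the corner given by Lemma 7. Then
$$d=\gcd(a,b)\cdot\frac{aM+bN}{\gcd(a,b)}.$$
The first factor is at least $3$ by Proposition 9. The second is at least $1+2=3$, since $0<a<b$. **This proves (b).**

If $d\le20$, then $a+b\le20$, so $(a,b)=(4,12)$. The counterexample $(\sigma P,\sigma Q)$ then has the stated highest components, and the gcd of its degrees is $16$. **This proves (c).** ∎
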